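\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,hyperref}

\newcommand{\ind}{{\sf 1}}
\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbE}{\mathbb E}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bF}{\mathbf F}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\bx}{{\boldsymbol x}}\newcommand{\by}{{\boldsymbol y}}\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bs}{{\boldsymbol s}}\newcommand{\bt}{{\boldsymbol t}}\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bi}{{\boldsymbol i}}\newcommand{\bj}{{\boldsymbol j}}\newcommand{\bl}{{\boldsymbol l}}
\newcommand{\bn}{{\boldsymbol n}}\newcommand{\bd}{{\boldsymbol d}}
\newcommand{\btau}{{\boldsymbol\tau}}\newcommand{\bone}{{\boldsymbol 1}}\newcommand{\bzero}{{\boldsymbol 0}}
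\newcommand{\ga}{\alpha}\newcommand{\gb}{\beta}\newcommand{\gd}{\delta}\newcommand{\gep}{\varepsilon}
\newcommand{\gp}{\varphi}\newcommand{\go}{\omega}\newcommand{\gl}{\lambda}
\newcommand{\tf}{\mathtt F}\newcommand{\hh}{\hat h}\newcommand{\dd}{\mathrm d}
\newcommand{\cM}{\mathcal M}\newcommand{\cE}{\mathcal E}\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\sfp}{\mathsf p}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Weak-coupling limit of the disordered gPS model]{Weak-coupling limit of the free energy and critical curve of the disordered generalized Poland--Scheraga model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the generalized Poland--Scheraga model, two DNA strands bind along a bivariate renewal process with loop exponent $2+\alpha$. We study the case where each strand carries an i.i.d.\ sequence of letters and the binding energy of two monomers is a symmetric function of their letters. For $\alpha\in(\frac12,1)$, Berger and Legrand found the intermediate disorder limit of the partition function, and they conjectured that it also governs the free energy and the critical curve at weak coupling. We prove both conjectures. We then show, for all $\alpha$ and all disorder intensities, that the localized phase is exactly described by the moment of order $2/(2+\alpha)$ of the partition function. This leads to sharp asymptotics of the critical point shift, with explicit constants, in the marginal case $\alpha=\frac12$ and, for generic interactions, for every $\alpha\ge1$. For the other interactions and $\alpha>1$, we determine the shift up to a constant factor.
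\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The generalized Poland--Scheraga model and the critical point shift}

The Poland--Scheraga model, or pinning model, describes the denaturation of DNA through a renewal process that records the bound pairs of bases. Its generalized version (gPS), due to Garel and Orland~\cite{GO04} and given a mathematical form by Giacomin and Khatib~\cite{GK17}, lets the two sides of a loop have different lengths. The bound pairs then form a renewal process in $\N^2$.

\subsubsection*{Disorder relevance}
When disorder is relevant, it moves the critical point away from its annealed value. For the pinning model with tail exponent $\ga$, the size of this shift at weak disorder is known precisely: see \cite{BLac18} for $\ga=\frac12$, \cite{CTT17} for $\ga\in(\frac12,1)$ and \cite{BCPSZ14} for $\ga>1$. Less is known for the gPS model. An i.i.d.\ field of binding energies is treated in~\cite{BGK20}. Legrand~\cite{Leg21} considered the more realistic field built from two sequences of letters, with a product interaction, and obtained lower bounds on the shift that lose an arbitrarily small power of the disorder intensity.

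\subsubsection*{From intermediate disorder to the free energy}
For a general interaction and $\ga\in(\frac12,1)$, Berger and Legrand~\cite{BL24} proved that the partition function has a universal random limit when the disorder is tuned down as the strands grow. They deduced an upper bound on the shift, up to a slowly varying factor. Their theorem concerns strands whose length is comparable to the correlation length, whereas the free energy is defined by first taking infinitely long strands. They conjectured that the two limits can be exchanged (Conj.~1 in~\cite{BL24}) and that the critical curve has universal sharp asymptotics (Conj.~2). The contributions of the present paper are the following.
\begin{itemize}[leftmargin=2em]
\item We construct the continuum free energy and prove both conjectures, for every $\ga\in(\frac12,1)$ and all the interactions covered by~\cite{BL24}.
\item We give a necessary and sufficient finite-volume condition for localization.
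\item We determine the shift outside the range of~\cite{BL24}, for $\ga=\frac12$ and for $\ga\ge1$.
\end{itemize}

\subsection*{Some notation}
Bold letters stand for points of the plane, with $\bzero=(0,0)$ and $\bone=(1,1)$. We set $|\bx|=|x_1|+|x_2|$ and $m(\bx)=x_1\wedge x_2$. The relations $\bx\prec\by$ and $\bx\preceq\by$ mean that $<$, respectively $\le$, holds in both coordinates, and $(\bx,\by]=\{\bs:\bx\prec\bs\preceq\by\}$. The norm of $L^p(\bbP)$ is $\|\cdot\|_p$. Constants $c,C$ may change from line to line. Karamata's theorem and Potter's bounds~\cite{BGT87} are used freely.

\subsection{Definition of the model and first properties}
Let $\btau=(\btau_k)_{k\ge0}$ be a persistent renewal process started at $\bzero$, with
\begin{equation}\label{eq:K}
\bP(\btau_1=\bn)=K(\bn):=L(|\bn|)\,|\bn|^{-2-\ga},\qquad \bn\in\N^2,
\end{equation}
where $\ga>0$ and $L>0$ is slowly varying. We put $K=0$ outside $\N^2$, we identify $\btau$ with its range, and we write $\bP_\bi$ when it starts from $\bi$. Let $u(\bn)=\bP(\bn\in\btau)$ and $A(n)=n^\ga/L(n)$. The projections $\btau^{(1)},\btau^{(2)}$ are renewal processes with inter-arrival law equivalent to $(1+\ga)^{-1}L(n)n^{-1-\ga}$. Their renewal mass function is denoted by $u_1$.

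The letters $(\hat\go_i)_{i\ge1}$ and $(\bar\go_j)_{j\ge1}$ are all i.i.d.\ under $\bbP$. The interaction $V$ is symmetric, and $V=V(\hat\go_1,\bar\go_1)$ is a non-constant random variable with $\bbE e^{\gb_0|V|}<\infty$ for some $\gb_0>0$. (This is the exponential moment assumption of~\cite{BL24}, in the two-sided form used there for power series expansions.) For $0\le\gb<\gb_0$ set
\[
w(x,y)=\frac{e^{\gb V(x,y)}}{\bbE e^{\gb V}},\qquad w_\bi=w(\hat\go_{i_1},\bar\go_{i_2}),\qquad w(\Gamma)=\prod_{\bi\in\Gamma}w_\bi .
\]
Here and below, $\Gamma$ is a finite \emph{chain}, that is, a subset of $\N^2$ totally ordered by $\prec$. The partition function with pinning parameter $h\in\R$ is
\[
Z(\bi,\bj)=\bE_\bi\big[e^{h|\Gamma|}w(\Gamma);\,\bj\in\btau\big]\quad\text{with }\Gamma=\btau\cap(\bi,\bj],\qquad Z_\bn=Z(\bzero,\bn).
\]
For $\gamma>0$, the free energy $\tf_\gamma(\gb,h)=\lim n_1^{-1}\bbE\log Z_\bn$ exists as $\bn\to\infty$ with $n_1/n_2\to\gamma$. It is non-negative and non-decreasing in $h$, and the critical point
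\[
h_c(\gb)=\inf\{h:\tf_\gamma(\gb,h)>0\}\ge0
\]
does not depend on $\gamma$, see~\cite{BGK20,Leg21}.

Following~\cite{BL24}, let $r\in\N\cup\{\infty\}$ be the first $k$ for which $\bbE[V^k\,|\,\hat\go_1]$ is not a.s.\ constant. The generic value is $r=1$. If $r<\infty$, write $\bbE[V^r|\hat\go_1]-\bbE V^r=r!\,\sigma_r\psi(\hat\go_1)$ with $\sigma_r>0$ and $\|\psi\|_2=1$. Define
\[
a_\gb(x)=\bbE\, w(x,\bar\go_1)-1,\qquad v_\gb=\|a_\gb\|_2^2,\qquad \varsigma_\gb^2=\Var(w_\bone).
\]
Expanding the exponential, we get $\varsigma_\gb=O(\gb)$ and, as $\gb\downarrow0$,
\begin{equation}\label{eq:a}
a_\gb/(\sigma_r\gb^r)\to\psi\ \text{ in }L^2,\qquad v_\gb\sim\sigma_r^2\gb^{2r}.
\end{equation}
If $r=\infty$, then $a_\gb=0$. We write $\psi_N$ for $\psi\ind_{\{|\psi|\le N^{1/4}\}}$, centered and normalized to have unit variance. Thus $\psi_N\to\psi$ in $L^4$ and $\|\psi_N\|_\infty=O(N^{1/4})$.

\section{Main results: the gPS model at weak coupling}

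\subsection{The intermediate disorder limit}
Let $\ga\in(0,1)$. We rely on two known renewal estimates, from \cite{Wil68} and \cite[Thm.~4.1]{B19}, in the form recalled in~\cite{BL24}:
\begin{equation}\label{eq:renewal}
\lim_{N\to\infty}\frac{N^2}{A(N)}u(\lfloor N\bx\rfloor)=\gp(\bx),\qquad u(\bn)\le C\frac{A(|\bn|)}{|\bn|^2}.
\end{equation}
The convergence is locally uniform in $\bx\succ\bzero$. The function $\gp$ is continuous and homogeneous of degree $\ga-2$. It is the Green function of the subordinator with L\'evy density $\kappa(\bx)=|\bx|^{-2-\ga}\ind_{\{\bx\succ\bzero\}}$, so it depends only on $\ga$.

Now let $\ga\in(\frac12,1)$ and $r<\infty$. For $b>0$ and $\hh\in\R$, consider sequences such that
\begin{equation}\label{eq:scaling}
\sigma_r\gb_N^r\,A(N)/\sqrt N\to b,\qquad h_NA(N)\to\hh .
\end{equation}
Let $\cM$ be the centered Gaussian field with covariance $(s_1\wedge t_1)(s_2\wedge t_2)(s_1\vee t_1+s_2\vee t_2)$. Our starting point is the main theorem of~\cite{BL24}, where $b$ is written $\sigma_r\hat\gb^r$.

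\begin{theorem}[\cite{BL24}]\label{th:BL}
Under~\eqref{eq:scaling}, for each $\bt\succ\bzero$, the variable $N^2A(N)^{-1}Z_{\lfloor N\bt\rfloor}$ converges in distribution to the $L^2$-convergent series
\[
\bZ_\bt=\sum_{k\ge0}\ \int_{\bzero=\bs_0\prec\bs_1\prec\dots\prec\bs_{k+1}=\bt}\ \prod_{l=1}^{k+1}\gp(\bs_l-\bs_{l-1})\prod_{l=1}^k\big(b\,\dd\cM(\bs_l)+\hh\,\dd\bs_l\big).
\]
\end{theorem}

\subsection{Exchange of limits: statement of the main result}
We first show that the continuum model has a free energy and a non-trivial critical curve.

\begin{theorem}\label{th:cont}
Let $\ga\in(\frac12,1)$. As $\bt\to\infty$ with $t_1/t_2\to\gamma>0$, the variable $t_1^{-1}\log\bZ_\bt$ converges in $L^1$ to a constant $\bF_\gamma(b,\hh)\in[0,\infty)$. This constant is convex and non-decreasing in $\hh$, and
\[
\bF_\gamma(c^{\ga-1/2}b,c^\ga\hh)=c\,\bF_\gamma(b,\hh)\qquad\text{for all }c>0.
\]
There is $\mathfrak h_\ga\in(0,\infty)$, depending only on $\ga$, such that $\bF_\gamma(b,\hh)>0$ if and only if $\hh>\mathfrak h_\ga b^{2\ga/(2\ga-1)}$.
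\end{theorem}

The next theorem is our main result. It contains Conj.~1 and Conj.~2 of~\cite{BL24}.

\begin{theorem}\label{th:main}
Let $\ga\in(\frac12,1)$ and $r<\infty$, and assume~\eqref{eq:scaling}. For every $\gamma,\eta>0$ and all large $N$,
\begin{equation}\label{eq:main}
\bF_\gamma(b,\hh-\eta)\le N\,\tf_\gamma(\gb_N,h_N)\le\bF_\gamma(b,\hh+\eta).
\end{equation}
In particular $N\tf_\gamma(\gb_N,h_N)\to\bF_\gamma(b,\hh)$. Moreover, if $N_\gb\to\infty$ satisfies $\sqrt{N_\gb}/A(N_\gb)\sim\sigma_r\gb^r$, then
\begin{equation}\label{eq:hc}
h_c(\gb)\sim\mathfrak h_\ga/A(N_\gb)\qquad\text{as }\gb\downarrow0.
\end{equation}
\end{theorem}

For instance, if $L(n)\to c_L\in(0,\infty)$, then $h_c(\gb)\sim\mathfrak h_\ga\,c_L^{-1/(2\ga-1)}(\sigma_r\gb^r)^{2\ga/(2\ga-1)}$.

\subsection{The critical point shift for the other values of \texorpdfstring{$\ga$}{alpha}}
The following characterization of the localized phase does not require weak disorder.

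\begin{theorem}\label{th:crit}
Let $\ga>0$, $\gb\in[0,\gb_0)$, $h\in\R$ and $\theta_\ga=2/(2+\ga)$. Then $\tf_\gamma(\gb,h)>0$ if and only if $\bbE[Z_\bn^{\theta_\ga}]>1$ for some $\bn\in\N^2$.
\end{theorem}

We use it for the upper bounds in the next three theorems. For $V(x,y)=xy$, the first assertion below is proved in~\cite{Leg21} when the series converges, and it is conjectured there when the series diverges.

\begin{theorem}\label{th:marg}
Let $\ga=\frac12$ and $r<\infty$. For small $\gb>0$, we have $h_c(\gb)>0$ if and only if $\sum_n n^{-1}L(n)^{-2}=\infty$. If $L(n)\to c_L\in(0,\infty)$, then
\[
\lim_{\gb\downarrow0}\sigma_r^2\gb^{2r}\log h_c(\gb)=-\tfrac89\pi^2c_L^2 .
\]
\end{theorem}

For $\ga\ge1$, let $\mu(n)=\bE[\btau_1^{(1)};|\btau_1|\le n]$. This function is slowly varying, and it has a finite limit if $\ga>1$.

\begin{theorem}\label{th:one}
Let $\ga\ge1$ and $r<\infty$, with $(r-1)\ga<r$. Let $N_\gb\to\infty$ satisfy $N_\gb v_\gb\sim\mu(N_\gb)^2$. Then
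\[
h_c(\gb)\sim\frac{\ga}{2+\ga}\,\frac{\sigma_r^2\gb^{2r}}{\mu(N_\gb)}\qquad\text{as }\gb\downarrow0 .
\]
\end{theorem}

The condition $(r-1)\ga<r$ always holds if $r=1$ or $\ga=1$. Beyond it, the fluctuations of $\btau$ around the diagonal matter. Their scale $\Delta(n)$ is defined by $n\,\bE[1\wedge(|\btau_1|/\Delta(n))^2]\sim\mu(\Delta(n))$, and it is regularly varying with index $1/(\ga\wedge2)$.

\begin{theorem}\label{th:two}
Let $\ga>1$ and $r\in\N\cup\{\infty\}$. Let $N'_\gb\to\infty$ satisfy $\gb^2N'_\gb\sim\Delta(N'_\gb)$. Then, for small $\gb$,
\[
c\max(v_\gb,1/N'_\gb)\le h_c(\gb)\le C\max(v_\gb,1/N'_\gb).
\]
\end{theorem}

For example, $h_c(\gb)$ is exactly of order $\gb^4$ if $\ga>2$ and $r\ge2$.

\subsection{Some comments}

\subsubsection{About the proof of Theorem~\ref{th:main}}
The closest earlier result is the analogue of~\eqref{eq:main} for the pinning model, due to Caravenna, Toninelli and Torri~\cite{CTT17}. From that paper, and from its predecessors~\cite{BdH97,CG10} on copolymers, we borrow the idea of comparing two coarse-grained models by H\"older's inequality at the price of a small change of $\hh$. The proof in~\cite{CTT17} uses positive and negative moments of the discrete partition function, and it assumes a concentration inequality for the disorder and a regularity estimate on the renewal function.

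We need no such assumptions, because we first average the discrete model given noisy block sums of the letters. (Conditioning on averages of the disorder also appears in~\cite{AZ09}.) High moments are then needed only in the continuum, where hypercontractivity provides them. To handle the correlations along rows and columns, we cut a trajectory only once both of its coordinates have advanced.

\subsubsection{About the other proofs}
Theorem~\ref{th:crit} uses the rare-stretch strategy of~\cite{BG04,GT06}. With two sequences, a rare pair of words may be hard to find because one of the two words is very rare, an obstruction familiar from sequence matching~\cite{DKZ94}. We remove it by concatenating the pair with its mirror image. The lower bounds in Theorems~\ref{th:one} and~\ref{th:two} follow the fractional moment and coarse-graining method of~\cite{DGLT09,Ton09,BCPSZ14}. The lower bound in Theorem~\ref{th:marg} is a reduction to~\cite{BLac18}.

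\subsubsection{About what remains open}
When $\ga>1$ and $(r-1)\ga\ge r$, we obtain the order of the shift but not the constant. We expect this constant to involve the moment of order $\theta_\ga$ of a stochastic heat equation, and we do not prove this. The marginal case $\ga=1$, $r=\infty$ is not treated.

\subsection{Organisation of the rest of the paper}
Section~\ref{sec:cont} studies the continuum model, and Section~\ref{sec:main} proves Theorem~\ref{th:main}. Section~\ref{sec:crit} contains the finite-volume criteria, which are applied in Sections~\ref{sec:marg} and~\ref{sec:large}. These last three sections do not depend on Sections~\ref{sec:cont} and~\ref{sec:main}. The renewal estimates are proved in Appendix~\ref{app}.

\section{The continuum free energy: proof of Theorem~\ref{th:cont}}\label{sec:cont}

In this section and the next, $\ga\in(\frac12,1)$ and $A=A(N)$. For $\bx,\bn\succ\bzero$ set
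\[
\bar\gp(\bx)=m(\bx)^{2\ga}\kappa(\bx),\qquad \bar u(\bn)=A(m(\bn))^2K(\bn),\qquad\bar u(\bzero)=1.
\]
By Lemma~\ref{lem:ren}, we have $\gp\le C\bar\gp$ and $u\le C\bar u$. For a bounded, a.e.\ continuous $F:\R^2\to\R$, define
\begin{equation}\label{eq:phiF}
\gp_F(\bx,\by)=\sum_{k\ge0}\ \int_{\bx=\bs_0\prec\dots\prec\bs_{k+1}=\by}\ \prod_{l=1}^{k+1}\gp(\bs_l-\bs_{l-1})\prod_{l=1}^kF(\bs_l)\,\dd\bs_l .
\end{equation}
This kernel, like the continuum partition functions below, is $0$ unless $\bx\prec\by$.

\subsection{Preliminary results: a Gaussian representation}
Let $W^1,W^2$ be independent two-sided Brownian motions. Comparing covariances, we may take
\[
\cM(\bs)=s_2W^1(s_1)+s_1W^2(s_2).
\]
Let $\bZ(\bx,\by)$ be the series of Theorem~\ref{th:BL} with endpoints $\bx,\by$, in a jointly measurable version. We write $\bZ^{\hh}$ or $\bZ^{b,\hh}$ when the parameters need to be shown.

For step functions $f_1,f_2$ with compact support, set $\cE(f)=\prod_a\exp(\int f_a\dd W^a-\frac12\int f_a^2)$ and $F_f(\bs)=f_1(s_1)+f_2(s_2)$. If $R_1,\dots,R_k$ are rectangles with disjoint projections on both axes, the increments $\cM(R_l)$ are independent and $\bbE[\cE(f)\prod_l\cM(R_l)]=\prod_l\int_{R_l}F_f$. The integrands in Theorem~\ref{th:BL} are non-negative and continuous on the open set of strictly increasing tuples. They are therefore increasing limits of step functions built on products of such rectangles. It follows that
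\begin{equation}\label{eq:S}
\bbE[\bZ(\bx,\by)\cE(f)]=\gp_{\hh+bF_f}(\bx,\by).
\end{equation}

The variables $\cE(f)$ are total in $L^2$, so~\eqref{eq:S} characterizes $\bZ$. It shows that $\bZ(\bx,\by)$ depends only on the increments of $W^a$ on $[x_a,y_a]$, $a=1,2$. It also shows that the law of the field $\bZ$ is invariant under translations and under $(\bx,\by)\mapsto(-\by,-\bx)$, and that
\begin{equation}\label{eq:scal}
\bZ^{b,\hh}_{c\bt}\overset{(d)}=c^{\ga-2}\bZ_\bt^{c^{\ga-1/2}b,\,c^\ga\hh},\qquad T_\rho\bZ^{b,\hh}(\bx,\by)=\bZ^{\rho b,\hh}(\bx,\by).
\end{equation}
Here $T_\rho$, $\rho\in(0,1]$, is the Ornstein--Uhlenbeck operator, which is self-adjoint and maps $\cE(f)$ to $\cE(\rho f)$.

Let $1/\gd\in\N$. A \emph{strip} is a set $B=\{\bs:j\gd<s_a\le(j+1)\gd\}$ with $j\in\Z$ and $a\in\{1,2\}$. We attach to it the standard Gaussian variable $g_B=\gd^{-1/2}(W^a((j+1)\gd)-W^a(j\gd))$. For a chain $\Gamma$, put
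\[
\ell_B(\Gamma)=|\Gamma\cap NB|/A,\qquad |\ell|=\tfrac12\textstyle\sum_B\ell_B=|\Gamma|/A .
\]
Let $\bx_N\to\bx$ and $\by_N\to\by\succ\bx$, and write $\bi=\lfloor N\bx_N\rfloor$, $\bj=\lfloor N\by_N\rfloor$. Consider the finite measures
\begin{equation}\label{eq:nu}
N^2A^{-1}\,\bP_\bi\big(\ell(\btau\cap(\bi,\bj])\in\cdot\,;\ \bj\in\btau\big).
\end{equation}
They involve finitely many strips, and by Lemma~\ref{lem:ren}(iii) their Laplace transforms converge everywhere. Hence they converge to a measure $\nu_{\bx,\by}$, against all continuous functions of at most exponential growth. The limit satisfies $\int e^{\sum c_B\ell_B}\dd\nu_{\bx,\by}=\gp_F(\bx,\by)$ for $F=\sum c_B\ind_B$. Consequently,
\begin{equation}\label{eq:cond}
\bbE[\bZ(\bx,\by)\,|\,(g_B)]=\int e^{\hh|\ell|}\prod_B\exp\Big(\frac{b\ell_B}{\sqrt\gd}g_B-\frac{b^2\ell_B^2}{2\gd}\Big)\nu_{\bx,\by}(\dd\ell),
\end{equation}
since by~\eqref{eq:S} both sides have the same integral against every $e^{\sum c_Bg_B}$. As $\gd\downarrow0$, the left-hand side converges to $\bZ(\bx,\by)$ in $L^2$. In particular, $\bZ(\bx,\by)$ is non-negative, and it is non-decreasing and log-convex in $\hh$.

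\subsection{Moments and renewal identity}
Set $\Xi_\bx=\int_{\by\prec\bx+\bone}\bZ(\bx,\by)\dd\by$.

\begin{lemma}\label{lem:mom}
Let $p\ge1$.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item We have $\|\bZ(\bzero,\by)\|_p\le C_pe^{C_pm(\by)}\bar\gp(\by)$ and $\|1/\Xi_\bzero\|_p<\infty$.
\item If $\hh<0$, then $\int\bbE\bZ(\bzero,\by)\dd\by\le1/|\hh|$.
\item If $\bx\prec\bc\prec\bt$, then almost surely
\begin{equation}\label{eq:cross}
\bZ(\bx,\bt)=\iint_{\by\not\succ\bc,\ \bz\succ\bc}\bZ(\bx,\by)\,\kappa(\bz-\by)\,\bZ(\bz,\bt)\,\dd\by\,\dd\bz .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We start with $p=2$. Let $\nu=\nu_{\bzero,\by}$, and let $O_a=\gd^{-1}\sum_B\ell_B\ell'_B$, the sum being over the strips of direction $a$. The second moment of~\eqref{eq:cond} is
\[
\iint e^{\hh(|\ell|+|\ell'|)+b^2O_1+b^2O_2}\dd\nu\,\dd\nu\le\gp_{3\hh}(\bzero,\by)^2+\sum_{a=1,2}\iint e^{3b^2O_a}\dd\nu\,\dd\nu .
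\]
Lemma~\ref{lem:ren}(ii)--(iii) bounds $\gp_{3\hh}(\bzero,\by)$ by $Ce^{Cm(\by)}\bar\gp(\by)$.

For $t_1<\dots<t_k$, let $\rho_k(t_1,\dots,t_k)$ be the integral of $\prod_{l\le k+1}\gp(\bs_l-\bs_{l-1})$ over the second coordinates of $\bs_1,\dots,\bs_k$, when the first ones are $t_1,\dots,t_k$ and $\bs_0=\bzero$, $\bs_{k+1}=\by$. Extend $\rho_k$ symmetrically. By the formula for the Laplace transform of $\nu$, the moment $\int\prod_l\ell_{B_l}\dd\nu$ is the integral of $\rho_k$ over the corresponding cube of side $\gd$. The Cauchy--Schwarz inequality thus gives
\[
\iint O_1^k\,\dd\nu\,\dd\nu\le k!\int_{t_1<\dots<t_k}\rho_k^2 .
\]
The longest increment $\bd$ of $\bs_0,\dots,\bs_{k+1}$ satisfies $\gp(\bd)\le C(k+1)^3\bar\gp(\by)$. Also, the values of $m$ on the increments add up to at most $m(\by)$. Hence, for any $\gl>0$ and with $t_0=0$, $t_{k+1}=y_1$,
\[
\rho_k\le C(k+1)^3e^{\gl m(\by)}\bar\gp(\by)\sum_{j=1}^{k+1}\prod_{l\ne j}G_\gl(t_l-t_{l-1}),\qquad G_\gl(t)=\int_0^\infty\gp(t,s)e^{-\gl(t\wedge s)}\dd s .
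\]
We have $G_1(t)\le C\min(t^{\ga-1},t^{\ga-2})$, which is square integrable because $\ga>\frac12$. By homogeneity, $\int G_\gl^2=\gl^{1-2\ga}\int G_1^2$. Choosing $\gl$ with $3b^2\int G_\gl^2\le\frac12$, we can sum over $k$. The same argument applies to $O_2$, and letting $\gd\downarrow0$ gives the bound for $p=2$.

For $p>2$, hypercontractivity~\cite[Ch.~5]{Jan97} and~\eqref{eq:scal} give $\|\bZ^{b,\hh}\|_p\le\|\bZ^{b\sqrt{p-1},\hh}\|_2$. For the negative moments we use Borell's reverse inequality~\cite{Bor82}: if $X\ge0$, $q<q'<1$ and $\rho^2\le(1-q')/(1-q)$, then $\|T_\rho X\|_q\ge\|X\|_{q'}$. Apply it with $q=-p$, $q'=\frac12$, and with $X$ equal to $\Xi_\bzero$ at intensity $b/\rho$. This variable is non-negative and has a positive mean, so $\|X\|_{1/2}>0$.

(ii) The discrete counterpart of the integral is $A^{-1}\sum_{k\ge1}e^{\hh k/A}\le1/|\hh|$. Apply Lemma~\ref{lem:ren}(iii) and Fatou's lemma.

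(iii) For $\by\prec\bz$, the two random factors depend on disjoint Brownian increments. By (i) the integral converges in $L^2$, the singularity of $\kappa$ across the boundary of the quadrant being integrable because $\ga<1$. By~\eqref{eq:S} and Lemma~\ref{lem:ren}(iv), both sides have the same integral against every $\cE(f)$.
\end{proof}

Let $U$ be uniform on $[1,2]$, and let $\pi(\bs)$ be the probability that $m(\bs)\le U$. Define
\[
\bQ(\bx,\bz)=\int\bZ(\bx,\by)\,\kappa(\bz-\by)\,\big[\pi(\by-\bx)-\pi(\bz-\bx)\big]\dd\by .
\]
This is the weight of a trajectory from $\bx$ which enters the quadrant above $\bx+U\bone$ at the point $\bz$. It vanishes unless $\bz\succ\bx+\bone$. Averaging~\eqref{eq:cross} over $\bc=\bx+U\bone$ gives
\begin{equation}\label{eq:Qren}
\bZ(\bx,\bt)=\pi(\bt-\bx)\bZ(\bx,\bt)+\int\bQ(\bx,\bz)\bZ(\bz,\bt)\dd\bz .
\end{equation}
Moreover, for every $p\ge1$,
\begin{equation}\label{eq:Qmom}
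\|\bQ(\bzero,\bz)\|_p\le C_p\int_{m(\by)\le2}\bar\gp(\by)\kappa(\bz-\by)(1\wedge|\bz-\by|)\dd\by\le C_p'\kappa(\bz)\quad\text{for }\bz\succ\bone.
\end{equation}
Indeed, if $|\by|\le|\bz|/2$ we use $\kappa(\bz-\by)\le C\kappa(\bz)$ and $\int_{m\le2}\bar\gp<\infty$. Otherwise we use $\bar\gp(\by)\le C\kappa(\bz)$ and $\int\kappa(\bd)(1\wedge|\bd|)\dd\bd<\infty$.

\subsection{Existence and properties of the limit}\label{sec:exist}
Introduce the partition functions with one or two free ends,
\[
\bX_\bt=\int_{\by\prec\bt}\bZ(\bzero,\by)\dd\by,\qquad\bY_\bt=\iint_{\bzero\prec\bx\prec\by\prec\bt}\bZ(\bx,\by)\dd\bx\,\dd\by .
\]
The variable $\bY_\bt$ increases with $\bt$, and $\bbE\bY_\bt\le Ce^{C|\bt|}$. Since $\bY_{2\bone}\ge\int_{[0,1]^2}\Xi_\bx\dd\bx$, the variable $1/\bY_{2\bone}$ is integrable. We may therefore define
\[
\bF_\gamma=\limsup_{\bt\to\infty,\ t_1/t_2\to\gamma}t_1^{-1}\bbE\log\bY_\bt\in[0,\infty).
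\]

\subsubsection*{Lower bound}
Fix $\bs\succeq2\bone$, and let $n$ be the largest integer with $2\bone+n\bs\preceq\bt$. Apply~\eqref{eq:cross} successively at the points $\bc=\bone+l\bs$, $0\le l\le n$, keeping only $\by\prec\bc$. We obtain
\[
\bZ_\bt\ge\Xi_\bzero\,\Xi^*\,|\bt|^{-3}\prod_{l=1}^n|2\bs|^{-3}\,\bY^{(l)} ,
\]
where the $\bY^{(l)}$ are independent copies of $\bY_\bs$, and $\Xi^*=\int_{\bz\succ\bt-\bone}\bZ(\bz,\bt)\dd\bz$ has the law of $\Xi_\bzero$. So $t_1^{-1}\log\bZ_\bt$ is at least a variable which converges in $L^1$ to
\begin{equation}\label{eq:glue}
\big(\bbE\log\bY_\bs-3\log|2\bs|\big)/\max(s_1,\gamma s_2).
\end{equation}
Optimizing over $\bs$ shows that $\bbE(t_1^{-1}\log\bZ_\bt-\bF_\gamma)^-\to0$.

\subsubsection*{Upper bound}
Let $M=e^{\gep|\bt|}$, and insert $\bQ\le M+M^{1-p}\bQ^p$ in~\eqref{eq:Qren}. By independence and~\eqref{eq:Qmom}, the second term contributes at most $C_pM^{1-p}e^{C|\bt|}$ in mean, where $C$ does not depend on $p$. Taking $p$ large, we get
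\[
\bZ_\bt\le M\int_{\bz\succ\bzero}\bZ(\bz,\bt)\dd\bz+E_1,\qquad\bX_\bt\le M\bY_\bt+E_2,
\]
where $E_1,E_2\ge0$ have bounded means. The first integral has the law of $\bX_\bt$. As $\gep$ is arbitrary and $1+\bY_\bt\le\bY_\bt(1+1/\bY_{2\bone})$, we conclude that
\begin{equation}\label{eq:X}
\limsup t_1^{-1}\bbE\log(1+\bZ_\bt)\le\limsup t_1^{-1}\bbE\log(1+\bX_\bt)\le\bF_\gamma .
\end{equation}
Together with the lower bound, this proves the convergence in $L^1$.

\subsubsection*{Properties}
Convexity and monotonicity in $\hh$ are inherited from $\log\bZ_\bt$, and the scaling relation follows from~\eqref{eq:scal}. For $\hh\le0$ we have $\bbE\bZ_\bt\le\gp(\bt)$, so $\bF_\gamma=0$. The function $\hh\mapsto\bbE\log\bY_{2\bone}$ is finite and convex, and it tends to $-\infty$ as $\hh\to-\infty$ by Lemma~\ref{lem:mom}(ii). It thus tends to $+\infty$ as $\hh\to+\infty$, and~\eqref{eq:glue} shows that $\bF_\gamma>0$ for large $\hh$. Since $\bY_\bt$ increases with $\bt$, the positivity of $\bF_\gamma$ does not depend on $\gamma$. This defines $\mathfrak h_\ga\in[0,\infty)$. The remaining assertion, $\mathfrak h_\ga>0$, is proved in Section~\ref{sec:concl}.

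\section{Exchange of limits: proof of Theorem~\ref{th:main}}\label{sec:main}

We write $\bF(\hh)=\bF_\gamma(b,\hh)$ and $\tf_N=\tf_\gamma(\gb_N,h_N)$.

\subsection{The lower bound}

\begin{proposition}\label{prop:low}
We have $\liminf_NN\tf_N\ge\bF(\hh)$.
\end{proposition}

\begin{proof}
We may assume that $0<\gep<\bF(\hh)$. Put $f=\bF(\hh)-\gep$. By Section~\ref{sec:exist}, for all large $\bs\in\N^2$ with $s_1/s_2$ close to $\gamma$, we have $\bbP(\bZ_\bt\le e^{fs_1})\le\gep$ for every $\bt\in\bs+[0,1)^2$.

Consider the $N^4$ pairs of lattice points $\bi\in(\bzero,N\bone]$ and $\bd\in N\bs+[0,N)^2$. Call a pair good if $e^{h_N}w_\bi\ge\frac12$ and $Z(\bi,\bi+\bd)\ge AN^{-2}e^{fs_1}$. By Theorem~\ref{th:BL} and Fatou's lemma, the expected proportion of bad pairs has upper limit at most $\gep$. By Markov's inequality, for large $N$ the event
\begin{equation}\label{eq:good}
\sum_{\bi,\bd}e^{h_N}w_\bi Z(\bi,\bi+\bd)\ge\tfrac14N^2A\,e^{fs_1}
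\end{equation}
has probability at least $1-3\gep$. It depends only on the letters of the rectangle $(\bzero,N(\bs+2\bone)]$.

Place as many translates of this rectangle as possible corner to corner in $(\bzero,\bn-\bone]$, say $n$ of them. Restrict $Z_\bn$ to the trajectories that visit exactly the rectangles where~\eqref{eq:good} holds. A jump between two rectangles whose indices differ by $g$ has weight at least $c(N^2A)^{-1}(g|\bs|)^{-3}$, with $c$ independent of $N$ and $\bs$. The factor $N^2A$ cancels with the one in~\eqref{eq:good}, and the sum of the $\log g$ is at most $n$. Hence
\[
\bbE\log Z_\bn\ge n\big[(1-3\gep)fs_1-3\log|\bs|-C\big]-O(\log|\bn|).
\]
We let $\bn\to\infty$, so that $Nn/n_1\to1/\max(s_1+2,\gamma(s_2+2))$. We then let $N\to\infty$, $\bs\to\infty$ and $\gep\downarrow0$, in this order.
\end{proof}

\subsection{The upper bound}
Fix $\eta>0$, and set $\hh_1=\hh+\eta$ and $\hh_2=\hh+2\eta$.

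\begin{proposition}\label{prop:up}
For all large $N$, we have $N\tf_N\le\bF(\hh_2)$.
\end{proposition}

The proof uses a large number $p$ and a small strip width $\gd$. We choose $p$ first, then $\gd$, then $N$. In Steps~1 and~2, constants may depend on $\gd$.

\subsubsection*{Step 1. Averaging out the fine structure of the disorder}
Let $\varrho(x)=(4\gd\cosh^2(x/2\gd))^{-1}$. This probability density is log-concave, has variance $O(\gd^2)$, and satisfies $|\varrho'|+|\varrho''|\le C\varrho$. Let $(\xi_B)$ be i.i.d.\ with density $\varrho$ and independent of everything else. Set
\[
\chi_B=g_B+\xi_B,\qquad\chi_B^N=g^N_B+\xi_B,\qquad g_B^N=(\gd N)^{-1/2}\sum\psi_N(\go),
\]
where the sum is over the letters $\go$ of the strip $NB$. These are the $\hat\go_i$ or the $\bar\go_i$, according to the direction of $B$, with $j\gd<i/N\le(j+1)\gd$. Let $\sfp$ and $\sfp_B^N$ be the densities of $\chi_B$ and $\chi^N_B$, and define
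\[
\Phi(x,\ell)=\log\sfp(x-b\ell/\sqrt\gd)-\log\sfp(x).
\]
The density $\sfp$ is log-concave, and $\log\sfp$ has bounded first and second derivatives. Therefore $\Phi(x,\cdot)$ is concave and subadditive on $\R_+$, and
\begin{equation}\label{eq:Phi}
|\Phi(x,\ell)|\le C\ell,\qquad|\Phi(x,\ell)-\Phi(x',\ell)|\le C|x-x'|\ell .
\end{equation}
Since $\bbE[e^{sg_B-s^2/2}|\chi_B]=\sfp(\chi_B-s)/\sfp(\chi_B)$, formula~\eqref{eq:cond} gives
\begin{equation}\label{eq:condchi}
\bbE[\bZ^{\hh_1}(\bx,\by)\,|\,\chi]=\int\exp\Big(\hh_1|\ell|+\sum_B\Phi(\chi_B,\ell_B)\Big)\nu_{\bx,\by}(\dd\ell).
\end{equation}

\begin{lemma}\label{lem:avg}
There is a sequence $\gep_N\to0$ such that, for every chain $\Gamma$,
\[
\log\bbE[w(\Gamma)\,|\,\chi^N]\le\gep_N\frac{|\Gamma|}A+\sum_B\Phi\big(\chi_B^N,\ell_B(\Gamma)\big).
\]
\end{lemma}

\begin{proof}
Let $\bbP_\Gamma=w(\Gamma)\cdot\bbP$. Under this law the pairs $(\hat\go_{i_1},\bar\go_{i_2})$, $\bi\in\Gamma$, have density $w$. They are independent of each other and of the remaining letters, whose law is unchanged. Only the strips that contain a point of $\Gamma/N$ matter, and
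\[
\bbE[w(\Gamma)\,|\,\chi^N=x]=\bbE_\Gamma\Big[\prod_B\varrho(x_B-g^N_B)\Big]\Big/\prod_B\sfp_B^N(x_B).
\]
Each pair contributes one summand to each of two different variables $g_B^N$. Under $\bbP_\Gamma$ these two summands are $O(N^{-1/4})$ and have variance $O(1/N)$. By~\eqref{eq:a} and~\eqref{eq:scaling}, both have mean
\[
e_N=\bbE[a_{\gb_N}\psi_N]/\sqrt{\gd N}=(b+o(1))/(A\sqrt\gd).
\]
Replace them by two independent variables, each distributed as $e_N+\psi_N/\sqrt{\gd N}$ is under $\bbP$. Given all the other variables, we integrate a function $\varrho(c-y)\varrho(c'-y')$ before and after the replacement. By Taylor's formula and $|\varrho'|+|\varrho''|\le C\varrho$, both integrals equal $\varrho(c-e_N)\varrho(c'-e_N)(1+O(1/N))$, uniformly in $c,c'$. Replacing the pairs one at a time, we find
\[
\bbE[w(\Gamma)\,|\,\chi^N=x]\le e^{C|\Gamma|/N}\prod_B\frac{\sfp_B^N(x_B-e_NA\ell_B)}{\sfp_B^N(x_B)} .
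\]
Since $A=o(N)$ and $\sum_B\ell_B=2|\Gamma|/A$, it remains to show that $(\log\sfp^N_B)'\to(\log\sfp)'$ uniformly.

The variables $g_B^N$ converge in law to a standard Gaussian and have bounded exponential moments of every order. The functions $g\mapsto\varrho(x-g)/\varrho(x)$ and $g\mapsto\varrho'(x-g)/\varrho(x)$, together with their derivatives, are bounded by $Ce^{C|g|}$ uniformly in $x$. So $(\sfp^N_B-\sfp)/\varrho$ and $(\sfp_B^N-\sfp)'/\varrho$ tend to $0$ uniformly in $x$ and $B$. As $\sfp\ge c\varrho$, the claim follows.
\end{proof}

Define $H(\Gamma)=\hh_1|\Gamma|/A+\sum_B\Phi(\chi^N_B,\ell_B(\Gamma))$ and $\tilde Z(\bi,\bj)=\bE_\bi[e^{H(\btau\cap(\bi,\bj])};\bj\in\btau]$. By Lemma~\ref{lem:avg} and the conditional Jensen inequality, for large $N$,
\begin{equation}\label{eq:jensen}
\bbE\log Z_\bn\le\bbE\log\tilde Z(\bzero,\bn)\qquad\text{for all }\bn.
\end{equation}
The right-hand side depends only on the law of the independent variables $\chi^N_B$. From now on we realize $\chi^N_B$ as the increasing function of $\chi_B$ that has density $\sfp_B^N$. Then $\chi_B^N\to\chi_B$ as $N\to\infty$.

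\subsubsection*{Step 2. Cutting trajectories into pieces}
The discrete analogue of $\bQ$ is
\[
q_N(\bi,\bl)=\sum_{\bj}\tilde Z(\bi,\bj)K(\bl-\bj)e^{H(\{\bl\})}\Big[\pi\Big(\frac{\bj-\bi}N\Big)-\pi\Big(\frac{\bl-\bi}N\Big)\Big].
\]
Set $Q_N(\bx,\bz)=N^2q_N(\lfloor N\bx\rfloor,\lfloor N\bz\rfloor)$, which vanishes unless $\bz\succ\bx+\bone$. Telescoping $\pi$ along a trajectory and using the subadditivity of $H$, we get
\[
\tilde Z(\bi,\bn)\le\pi\Big(\frac{\bn-\bi}N\Big)\tilde Z(\bi,\bn)+\sum_\bl q_N(\bi,\bl)\tilde Z(\bl,\bn).
\]
The first term is at most a constant $C_N$, since it only involves trajectories with at most $2N$ contacts. Let $\bt=\bn/N+\bone$ and $\bz_0=\bzero$. Iterating, we obtain
\begin{equation}\label{eq:Sk}
\tilde Z(\bzero,\bn)\le C_N\Big(1+\sum_{1\le k\le|\bt|}S_k\Big),\qquad S_k=\int_{\bz_k\prec\bt}\prod_{l=1}^kQ_N(\bz_{l-1},\bz_l)\,\dd\bz_l .
\end{equation}

\begin{lemma}\label{lem:QN}
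For every $\gep>0$ and large $N$, we have the deterministic bound $Q_N(\bx,\bx+\bz)\le C_\gep|\bz|^\gep\kappa(\bz)$. If $\bx_N\to\bx$ and $\bz\succ\bone$, then almost surely
\[
Q_N(\bx_N,\bx_N+\bz)\to\bbE[\bQ^{\hh_1}(\bx,\bx+\bz)\,|\,\chi].
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:Phi} and Lemma~\ref{lem:ren}(ii), we have $\tilde Z(\bi,\bi+\bj)\le C\bar u(\bj)$ when $m(\bj)\le2N$. Hence, for $\bd\succ N\bone$,
\[
q_N(\bi,\bi+\bd)\le C\sum_{m(\bj)\le2N}\bar u(\bj)K(\bd-\bj)\big(1\wedge|\bd-\bj|/N\big)\le CA\,K(\bd).
\]
For the last inequality, split the sum at $|\bj|=|\bd|/2$ as in~\eqref{eq:Qmom} and use Lemma~\ref{lem:ren}(i). Potter's bounds give the first claim.

For the second claim, view $Q_N$ as a Riemann sum over $\bj/N$. By the same bounds, the terms with $m(\bj)\le\gep N$ or $|\bd-\bj|\le\gep N$ contribute $O(\gep^\ga+\gep^{1-\ga})$ in the limit. The other terms are uniformly bounded. They converge pointwise by the convergence of~\eqref{eq:nu}, together with~\eqref{eq:Phi} and~\eqref{eq:condchi}.
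\end{proof}

\subsubsection*{Step 3. Comparison with the continuum model}
We compare $Q_N$ with the kernel
\[
\bQ^+(\bx,\bz)=\frac p{p+1}\bQ^{\hh_2}(\bx,\bz)+\frac1{p+1}\,\Xi_\bx\,\kappa(\bz-\bx)\ind_{\{\bz\succ\bx+\bone\}},
\]
where $\Xi$ is taken at parameter $\hh_2$. The second term provides a lower bound with all negative moments. By~\eqref{eq:Qren}, and by~\eqref{eq:cross} with $\bc=\bx+\bone$,
\begin{equation}\label{eq:super}
\bZ^{\hh_2}(\bx,\by)\ge\int\bQ^+(\bx,\bz)\bZ^{\hh_2}(\bz,\by)\dd\bz .
\end{equation}
Let $R_N=Q_N^{p+1}/(\bQ^+)^p$ for $\bz\succ\bx+\bone$, and $R_N=0$ otherwise.

\begin{lemma}\label{lem:piece}
One can choose $p$ and $\gd$ so that $\sup_{\bx\succeq\bzero}\int\|R_N(\bx,\bz)\|_2\,\dd\bz\le1$ for all large $N$.
\end{lemma}

Assume this lemma for the moment. H\"older's inequality gives $S_k\le(S_k')^{\frac p{p+1}}(S_k'')^{\frac1{p+1}}\le S_k'+S_k''$, where
\[
S_k'=\int_{\bz_k\prec\bt}\Xi_{\bz_k}\prod_{l=1}^k\bQ^+(\bz_{l-1},\bz_l)\dd\bz_l,\qquad S''_k=\int_{\bz_k\prec\bt}\Xi_{\bz_k}^{-p}\prod_{l=1}^kR_N(\bz_{l-1},\bz_l)\dd\bz_l .
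\]
Iterating~\eqref{eq:super} shows that $S_k'\le\bX^{\hh_2}_{\bt+\bone}$.

The factor $R_N(\bx,\bz)$ depends only on the Brownian increments and the variables $\xi_B$ of the strips that meet the rectangle $[\bx,\bz]$. Each piece advances by more than $1$ in both coordinates. So the factors of odd rank in $S_k''$ are independent, and so are those of even rank, with $\Xi_{\bz_k}^{-p}$ counted as the factor of rank $k+1$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:piece} give $\bbE S_k''\le\|\Xi_\bzero^{-p}\|_2$. With~\eqref{eq:jensen} and~\eqref{eq:Sk}, this yields
\[
\bbE\log Z_\bn\le\bbE\log\big(1+\bX^{\hh_2}_{\bt+\bone}\big)+O(\log|\bt|).
\]
Dividing by $n_1$ and using~\eqref{eq:X} proves Proposition~\ref{prop:up}.

\subsubsection*{Step 4. Proof of Lemma~\ref{lem:piece}}
As $\hh\to-\infty$, the variable $\bQ^{\hh}(\bzero,\bz)$ decreases to $0$, by Lemma~\ref{lem:mom}(ii). By~\eqref{eq:Qmom} and dominated convergence, we can fix $p$ such that
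\begin{equation}\label{eq:p}
\int\|\bQ^{\hh_1-p\eta}(\bzero,\bz)\|_2\,\dd\bz\le\tfrac13 .
\end{equation}
The law of $R_N(\bx,\bx+\bz)$ is $\Z^2$-periodic in $\bx$, so it suffices to consider $\bx\in[0,1]^2$. Translations of the Brownian increments act continuously on $L^2$. Hence $\bQ(\bx,\bx+\bz)$ and $\bQ^+(\bx,\bx+\bz)$ are continuous in $\bx$, in $L^2$.

First fix $\gd$, and let $\bx_N\to\bx$. By Lemma~\ref{lem:QN}, for $\bz\succ\bone$ the variable $R_N(\bx_N,\bx_N+\bz)$ converges in probability to $R^\gd(\bx,\bx+\bz)$, where
\[
R^\gd=\bbE[\bQ^{\hh_1}|\chi]^{p+1}/(\bQ^+)^p .
\]
By Lemmas~\ref{lem:QN} and~\ref{lem:mom}(i), its $L^4$ norm is at most $C|\bz|^{(p+1)\gep}\kappa(\bz)$. This bound is integrable on $\{\bz\succ\bone\}$ if $(p+1)\gep<\ga$. Therefore
\[
\limsup_N\sup_\bx\int\|R_N(\bx,\bz)\|_2\dd\bz\le\sup_\bx\int\|R^\gd(\bx,\bz)\|_2\dd\bz .
\]

Next let $\gd\downarrow0$ and $\bx_\gd\to\bx$. The partial sums of $\sqrt\gd\,\chi_B$ converge to $W^1$ and $W^2$, so $\bbE[X|\chi]\to X$ in $L^2$ for every square integrable function $X$ of $(W^1,W^2)$. Thus $R^\gd(\bx_\gd,\bx_\gd+\bz)$ converges in probability to $(\bQ^{\hh_1})^{p+1}/(\bQ^+)^p$, evaluated at $(\bx,\bx+\bz)$. By~\eqref{eq:Qmom} and Lemma~\ref{lem:mom}(i), its $L^4$ norm is at most $C\kappa(\bz)$, now with $C$ independent of $\gd$. Finally, log-convexity in $\hh$ gives $(\bQ^{\hh_1})^{p+1}\le(\bQ^{\hh_2})^p\,\bQ^{\hh_1-p\eta}$. The limit is therefore at most $(1+1/p)^p\bQ^{\hh_1-p\eta}$, and~\eqref{eq:p} yields
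\[
\limsup_{\gd\downarrow0}\sup_\bx\int\|R^\gd(\bx,\bz)\|_2\dd\bz\le e/3<1.\eqno\qed
\]

\subsection{Conclusion of the proofs of Theorems~\ref{th:cont} and~\ref{th:main}}\label{sec:concl}
Since $\eta$ is arbitrary, Proposition~\ref{prop:up} gives the upper bound in~\eqref{eq:main}. The lower bound is trivial if $\bF(\hh-\eta)=0$. Otherwise $\bF(\hh-\eta)<\bF(\hh)$, because $\bF$ is convex and vanishes on $\R_-$, and we apply Proposition~\ref{prop:low}. The convergence of $N\tf_N$ follows from the continuity of $\bF$.

Now take $b=1$. For large $N$, \eqref{eq:main} gives $\tf_N=0$ if $\hh<\mathfrak h_\ga$ and $\tf_N>0$ if $\hh>\mathfrak h_\ga$. This holds along every sequence satisfying~\eqref{eq:scaling}, so $A(N_\gb)h_c(\gb)\to\mathfrak h_\ga$.

It remains to prove $\mathfrak h_\ga>0$, and we are free to choose the discrete model. Averaging over the second strand gives, for any $\ga$ and $V$,
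\begin{equation}\label{eq:pin}
\bbE[Z_\bn\,|\,\hat\go]\le\bE\Big[\prod_{i\in\btau^{(1)}\cap[1,n_1]}e^h\big(1+a_\gb(\hat\go_i)\big);\ n_1\in\btau^{(1)}\Big].
\end{equation}
By Jensen's inequality, $h_c(\gb)$ is at least the critical point of the pinning model on the right. Take $L$ constant, standard Gaussian letters and $V(x,y)=x+y$. Then $r=\sigma_1=1$, and~\eqref{eq:pin} is the pinning model with Gaussian charges. Its critical point is at least $c\gb^{2\ga/(2\ga-1)}$ for small $\gb$, by~\cite[Thm.~1.1]{AZ09}. Hence $\mathfrak h_\ga>0$.\qed

\section{Finite-volume criteria: proof of Theorem~\ref{th:crit}}\label{sec:crit}

\subsection{Rare stretches}
Write $\theta=\theta_\ga$. If $\tf_\gamma>0$, then $\bbE[Z_\bn^\theta]\ge e^{\theta\bbE\log Z_\bn}>1$ for some $\bn$. Conversely, suppose that $\bbE[Z_\bn^\theta]=e^\rho$ with $\rho>0$.

Regard $D_0=e^{-\rho}Z_\bn^\theta$ as a probability density on pairs of words $(x,y)$ of lengths $n_1,n_2$. Its entropy $\mathsf H=\bbE[D_0\log D_0]$ is finite, because $D_0\in L^{1/\theta}$. The entropies of its two marginals satisfy $\mathsf H_1+\mathsf H_2\le\mathsf H$. For $k\ge1$, consider two words of the same length $n=k|\bn|$,
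\[
X=(x_1,\dots,x_k,y'_1,\dots,y_k'),\qquad Y=(y_1,\dots,y_k,x'_1,\dots,x'_k),
\]
and the density $D(X,Y)=\prod_{l\le k}D_0(x_l,y_l)D_0(x'_l,y'_l)$. Since $K$ and $V$ are symmetric, super-multiplicativity gives
\begin{equation}\label{eq:square}
Z_{n\bone}(X,Y)^\theta\ge e^{2k\rho}D(X,Y).
\end{equation}
Let $D_1(X)$ and $D_2(Y)$ be the marginals of $D$. Under $D\cdot\bbP$, the law of large numbers gives $\frac1k\log D\to2\mathsf H$, and $\frac1k\log D_a\to\mathsf H_1+\mathsf H_2$ for both $a=1,2$. So, with $R=\lceil e^{k(\mathsf H+\gep)}\rceil$ and $k$ large, the set
\[
E=\{e^{2k(\mathsf H-\gep)}\le D\le R^2,\ D_1\le R,\ D_2\le R\}
\]
satisfies $\bbE[D\ind_E]\ge\frac12$.

Take independent words $X_1,\dots,X_R,Y_1,\dots,Y_R$ under $\bbP$, and set $S=\sum_{i,j}(D\ind_E)(X_i,Y_j)$. Then $\bbE S\ge R^2/2$. Sorting the terms of $S^2$ by the number of shared words gives
\[
\bbE S^2\le R^4+2R^3\cdot R+R^2\cdot R^2=4R^4 .
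\]
Hence some pair $(X_i,Y_j)$ belongs to $E$ with probability $q\ge\frac1{16}$.

Cut each strand into segments made of one spare letter followed by a word of length $n$, and group the segments $R$ at a time. Call $l$ good if the $l$-th groups of the two strands contain a pair of words in $E$, and select one such pair by looking at the words only. We keep the trajectories that, for each good $l\le l_0$, jump to the two spare letters of the selected pair and then cross its square. The crossing has log-weight at least $(2+\ga)k(\rho+\mathsf H-\gep)$, by~\eqref{eq:square}. The contact at the spare letters has expected log-weight at least $-C$. A jump between good indices at distance $g$ has weight at least $c(gR(n+1))^{-2-\ga-\gep}$, and the sum of the $\log g$ is at most $l_0$. Letting $l_0\to\infty$, we find
\[
R(n+1)\,\tf_1\ge q\Big[(2+\ga)k(\rho+\mathsf H-\gep)-(2+\ga+\gep)\log\big(R(n+1)\big)-C\Big]-C .
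\]
For small $\gep$ and large $k$, the right-hand side is positive.\qed

\subsection{Consequence: a second moment criterion}
Let $Z^{(k)}_\bn=\bE[w(\{\btau_1,\dots,\btau_k\});\btau_k=\bn]$. Since $Z_\bn\ge e^{hk}Z_\bn^{(k)}$, Theorem~\ref{th:crit} gives
\begin{equation}\label{eq:hcub}
h_c(\gb)\le-\frac1{\theta_\ga k}\log\bbE\big[(Z_\bn^{(k)})^{\theta_\ga}\big]\qquad\text{for all }k,\bn .
\end{equation}
For two chains $\Gamma,\Gamma'$, let $I_a$ be the number of common points of their $a$-th projections, and let $J=|\Gamma\cap\Gamma'|$.

\begin{lemma}\label{lem:second}
Let $w\ge0$ be any symmetric kernel with mean $1$ and variance $\varsigma^2<1$, and let $v$ be the variance of $\bbE[w_\bone|\hat\go_1]$. Then
\[
\bbE[w(\Gamma)w(\Gamma')]\le\exp\Big(\frac v{1-\varsigma}(I_1+I_2)+\varsigma^2J\Big).
\]
\end{lemma}

\begin{proof}
Let $T$ be the integral operator with kernel $w$. For a constant $c$ and a centered function $f$,
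\[
|\langle c+f,T(c+f)\rangle|\le c^2+2|c|\sqrt v\|f\|_2+\varsigma\|f\|_2^2\le c^2\Big(1+\frac v{1-\varsigma}\Big)+\|f\|_2^2,
\]
so $\|T\|\le1+v/(1-\varsigma)$. View $\Gamma$ and $\Gamma'$ as increasing matchings between the two strands. Their union has no cycle of length at least $4$, because there is only one increasing bijection between two finite sets. Its components are thus double edges and paths, and the expectation factorizes over them. A double edge contributes $1+\varsigma^2$, and a single edge contributes $1$. A path with $j\ge2$ edges contributes $\langle T1,T^{j-2}T1\rangle\le(1+v)\|T\|^{j-2}$. Each of its $j-1$ inner vertices is counted in $I_1+I_2$.
\end{proof}

Let $\cJ_\bn$ be the expectation of the bound in Lemma~\ref{lem:second}, when $\Gamma,\Gamma'$ are the traces on $(\bzero,\bn]$ of two independent copies of $\btau$. H\"older's inequality gives $\bbE Z^\theta\ge(\bbE Z)^{2-\theta}/(\bbE Z^2)^{1-\theta}$ for $\theta\in(0,1)$. Hence, for small $\gb$,
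\begin{equation}\label{eq:hcJ}
h_c(\gb)\le\frac Ck\big(\log\cJ_\bn-\log\bP(\btau_k=\bn)\big).
\end{equation}

\subsection{A criterion for delocalization}
Partition $\Z^2$ into the translates $\cC_\bc$, $\bc\in\Z^2$, of a finite cell $\cC_\bzero\ni\bzero$ by a lattice. For each $\bc$, let $G_\bc>0$ be a function of the letters whose indices are larger than all those of $\cC_\bzero$ and smaller than all those of $\cC_\bc$, on each strand. The choice $G_\bc=1$ is always allowed.

\begin{lemma}\label{lem:deloc}
Let $\theta\in(0,1)$ and $M\in\N$, and write $\Gamma_M=\{\btau_1,\dots,\btau_M\}$. If
\begin{equation}\label{eq:deloc}
e^{\theta hM}\sum_\bc\bbE\big[G_\bc^{-\frac\theta{1-\theta}}\big]^{1-\theta}\max_{\bi\in\cC_\bzero}\bE_\bi\Big[\bbE[G_\bc\,w(\Gamma_M)];\,\btau_M\in\cC_\bc\Big]^\theta\le1,
\end{equation}
then $\tf_\gamma(\gb,h)=0$.
\end{lemma}

\begin{proof}
Write $k=jM+j'$ with $0\le j'<M$, and decompose $Y_k=\bE[w(\Gamma_k)]$ according to the cells of $\btau_M,\dots,\btau_{jM}$. For a non-zero term $Y$, let $G$ be the product of the translated functions $G_\bc$ attached to the $j$ successive moves. H\"older's inequality gives $\bbE Y^\theta\le\bbE[G^{-\theta/(1-\theta)}]^{1-\theta}\,\bbE[GY]^\theta$. Along any trajectory that contributes to $Y$, the $l$-th factor of $G$ and the weights of the $l$-th group of $M$ contacts only use letters with indices in $(\btau_{(l-1)M},\btau_{lM}]$. Both expectations over the letters therefore factorize. By the Markov property, the subadditivity of $x\mapsto x^\theta$ and~\eqref{eq:deloc}, we get $\bbE[(e^{hk}Y_k)^\theta]\le e^{\theta|h|M}$. Since $Z_\bn\le\sum_{k\le|\bn|}e^{hk}Y_k$, the moment $\bbE Z_\bn^\theta$ grows at most linearly.
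\end{proof}

\section{The marginal case: proof of Theorem~\ref{th:marg}}\label{sec:marg}

\subsection{The lower bound}
We use \cite[Thms.~2.2 and~2.3]{BLac18}. Consider a pinning model with inter-arrival law $(2\pi)^{-1}\phi(n)n^{-3/2}$ and fixed bounded charges of mean $0$ and variance $1$. Its critical point $h_c^{\rm pin}(\gb)$ is positive for all $\gb>0$ if $\sum n^{-1}\phi(n)^{-2}=\infty$. If $\phi\to c_\phi$, then $\gb^2\log h_c^{\rm pin}(\gb)\to-c_\phi^2/2$. For the renewal $\btau^{(1)}$ we have $\phi\sim\frac{4\pi}3L$.

Let $\psi'$ be the conditional expectation of $\psi$ given a finite partition, with $\|\psi'\|_2\ge1-\gep$, and let $\gb'=(1-\gep)\sigma_r\gb^r$. We claim that, for small $\gb$, the weight $1+a_\gb$ dominates $e^{\gb'\psi'}/\bbE e^{\gb'\psi'}$ in the convex order.

To see this, subtract $1$ from both weights and divide by $\sigma_r\gb^r$. We get centered variables $Y_\gb$ and $X_\gb$, with $Y_\gb\to\psi$ in $L^2$ and $X_\gb\to(1-\gep)\psi'$ uniformly. Choose a compact interval $I\subset(\min\psi',\max\psi')$ whose interior contains the range of $(1-\gep)\psi'$. For $c\in I$,
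\[
\bbE((1-\gep)\psi'-c)^+\le(1-\gep)\bbE(\psi'-c)^++\gep(-c)^+<\bbE(\psi'-c)^+\le\bbE(\psi-c)^+ .
\]
By compactness, $\bbE(X_\gb-c)^+\le\bbE(Y_\gb-c)^+$ on $I$ for small $\gb$. For $c\notin I$ the left-hand side equals $(-c)^+$, and the inequality is Jensen's. This proves the claim.

The logarithm of the right-hand side of~\eqref{eq:pin} is concave in each site weight. Hence $h_c(\gb)\ge h_c^{\rm pin}(\gb'\|\psi'\|_2)$, for the charges $\psi'/\|\psi'\|_2$. As $\gep$ is arbitrary, both lower bounds of the theorem follow.

\subsection{The upper bound}
Let $k=\lfloor N^{1/2-\gep}\rfloor$. Since $\bP(\btau_k\preceq N\bone)\to1$, some $\bn\preceq N\bone$ has $\bP(\btau_k=\bn)\ge1/(2N^2)$. By~\eqref{eq:hcJ},
\begin{equation}\label{eq:margub}
h_c(\gb)\le CN^{\gep-1/2}(\log N+\log\cJ_{N\bone}).
\end{equation}
By~\eqref{eq:renewal} we have $\sum u(\bn)^2<\infty$, so $J$ is dominated by a geometric variable. By~\cite{Don97}, $u_1(n)\sim3/(4\pi L(n)\sqrt n)$. If $\sum n^{-1}L(n)^{-2}<\infty$, then $I_1$ and $I_2$ are also dominated by geometric variables. In that case $\cJ_{N\bone}$ is bounded for small $\gb$, and $h_c(\gb)=0$.

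Assume now that $L\to c_L$. Then $R_N:=\sum_{n=0}^Nu_1(n)^2\sim(3/(4\pi c_L))^2\log N$. The next lemma says that the two strands together have the same second moment threshold as a single one.

\begin{lemma}\label{lem:twoproj}
For every $\gep>0$, the quantity $\bE^{\otimes2}(1+z)^{I_1+I_2}$, computed in $(\bzero,N\bone]$, is bounded uniformly over large $N$ and $0\le z\le(1-\gep)/R_N$.
\end{lemma}

Choose $N$ with $v_\gb R_N\to1-3\gep$. By the lemma and H\"older's inequality, which separates $J$, the quantity $\cJ_{N\bone}$ stays bounded as $\gb\downarrow0$. Inserting this in~\eqref{eq:margub} and letting $\gep\downarrow0$ gives $\limsup v_\gb\log h_c(\gb)\le-\frac12(4\pi c_L/3)^2$, as required.

\begin{proof}[Proof of Lemma~\ref{lem:twoproj}]
The quantity equals $\sum z^{|S_1|+|S_2|}\rho(S_1,S_2)^2$, where $\rho(S_1,S_2)$ is the probability that the two projections of $\btau\cap(\bzero,N\bone]$ contain the sets $S_1$ and $S_2$. For a word $\sigma\in\{1,2\}^k$ and $o\in\Z^k$, let $\rho_\sigma(o)$ be the sum of $\prod_lu(\bi_l-\bi_{l-1})$ over the sequences $\bzero=\bi_0\preceq\bi_1\preceq\dots\preceq\bi_k$ with increments in $[0,N]^2$ for which the coordinate $\sigma_l$ of $\bi_l$ equals $o_l$. List in increasing order the points of $\btau$ that realize $S_1$ and $S_2$, a point being listed twice if it serves for both. Minkowski's inequality then gives
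\[
\sum_{|S_1|+|S_2|=k}\rho(S_1,S_2)^2\le\Big(\sum_{\sigma\in\{1,2\}^k}\|\rho_\sigma\|_{\ell^2}\Big)^2 .
\]
Call $l\ge2$ a switch if $\sigma_l\ne\sigma_{l-1}$, and let $q$ be the number of switches. We show that, for each $\eta>0$ and large $N$,
\begin{equation}\label{eq:switch}
\|\rho_\sigma\|_{\ell^2}\le C_\eta\,\eta^qR_N^{k/2}.
\end{equation}
The sum over $\sigma$ is then at most $2C_\eta(1+\eta)^kR_N^{k/2}$, which proves the lemma.

Fix $D\in\N$ and let $n_d=(2N+2)^{d/D}$. An increment $\bi$ has class $d\in\{1,\dots,D\}$ if $n_{d-1}\le1+|\bi|<n_d$. Let $u^d$ be the restriction of $u$ to class $d$. We split $\rho_\sigma$ according to the classes $d_1,\dots,d_q$ of the increments at the switches, and we set $d_0=1$.

After $l$ steps and given $o_1,\dots,o_l$, the partial sum is a function $f$ of the unprescribed coordinate of $\bi_l$. We measure it by
\[
\|f\|_{(d)}=\max(\|f\|_{\ell^1},\,n_{d-1}\|f\|_{\ell^\infty}),
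\]
where $d$ is the class at the last switch. Initially this norm equals $1$. A step which is not a switch convolves $f$ with $u(o_{l+1}-o_l,\cdot)$. After taking the $\ell^2$ norm in $o_{l+1}$, it multiplies $\|f\|_{(d)}$ by at most $\sqrt{R_N}$.

A switch of class $d$, following one of class $d'$, replaces $f$ by $f'(x)=\sum_yf(y)u^d(x-o_l,o_{l+1}-y)$. Since $u(\bi)\le C(1+|\bi|)^{-3/2}$, both $\sum_iu^d(i,j)$ and $n_{d-1}\sup_iu^d(i,j)$ are at most
\[
g_d(j)=C(j+n_{d-1})^{-1/2}\ind_{\{0\le j\le n_d\}}.
\]
So $\|f'\|_{(d)}\le(f*g_d)(o_{l+1})$. For large $N$, and with $C$ independent of $D$, we have
\[
\|g_d\|_{\ell^2}^2\le CR_N/D,\qquad\|g_d\|_{\ell^1}\le C\sqrt{n_d},\qquad\|f\|_{\ell^2}\le\|f\|_{(d')}/\sqrt{n_{d'-1}}.
\]
By Young's inequality, after taking the $\ell^2$ norm in $o_{l+1}$, the switch multiplies the norm by at most
\[
C\min\big(\sqrt{R_N/D},\sqrt{n_d/n_{d'-1}}\big)\le C\sqrt{R_N/D}\;\vartheta(d',d).
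\]
Here $\vartheta(d',d)=1$ if $d\ge d'-1$, and $\vartheta(d',d)=N^{-1/(2D)}$ otherwise. For large $N$ we have $\sum_d\vartheta(d',d)2^{-d}\le5\cdot2^{-d'}$. The sum of $\prod_j\vartheta(d_{j-1},d_j)$ over all classes is thus at most $2^D5^q$. This gives~\eqref{eq:switch} with $\eta=5C/\sqrt D$.
\end{proof}

\section{The case \texorpdfstring{$\ga\ge1$}{alpha >= 1}: proof of Theorems~\ref{th:one} and~\ref{th:two}}\label{sec:large}

For $\ga\ge1$ we have $N\bP(|\btau_1|>N)=o(\mu(N))$, and $u_1(n)\sim1/\mu(n)$ by the renewal theorem (see~\cite{Eri70} for $\ga=1$). Also, $\btau_{\lfloor sN/\mu(N)\rfloor}/N\to s\bone$ in probability for each $s>0$.

\subsection{Tilting the letters}
Let $r<\infty$, let $N=N_\gb$ be an integer as in Theorem~\ref{th:one}, and write $\mu=\mu(N)$. Thus $\sqrt{v_\gb/N}\sim\mu/N$. For fixed $s\ne0$ and $t=s/\sqrt N$, we tilt the law of a letter by the density $1+e_t=e^{t\psi_N}/\bbE e^{t\psi_N}$. As $\gb\downarrow0$, we have $e_t\to0$ uniformly, $e_t/t\to\psi$ in $L^2$, and $(\bbE e^{t\psi_N})^N\to e^{s^2/2}$.

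When one letter of a pair is tilted, the mean of $w$ is $1+\bbE[a_\gb e_t]$. When both are, it is $1+2\bbE[a_\gb e_t]+O(\gb t^2)$. By~\eqref{eq:a}, in both cases,
\begin{equation}\label{eq:tilt}
\text{each tilted letter multiplies the mean of }w\text{ by }\exp\big((s+o(1))\mu/N\big).
\end{equation}
Tilting one letter changes the conditional mean of $w$ given the other by $O(\gb t)=o(\sqrt{v_\gb})$ in $L^2$. So, under the tilted law, the normalized kernel satisfies the assumptions of Lemma~\ref{lem:second} with $v\sim v_\gb$ and $\varsigma=O(\gb)$.

\subsection{The lower bound in Theorem~\ref{th:one}}\label{sec:lowone}
This part does not use the condition $(r-1)\ga<r$. Fix $\theta\in(\theta_\ga,1)$, $0<\hh<1-\theta$ and a large integer $T$. We apply Lemma~\ref{lem:deloc} with
\[
h=\hh\mu/N,\qquad M=\lfloor TN/\mu\rfloor,\qquad\cC_\bc=N\bc+\{0,\dots,N-1\}^2.
\]
For the nine cells $\bc\in\{T-1,T,T+1\}^2$, take
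\[
G_\bc=\exp\Big(-\frac{1-\theta}{\sqrt N}\sum_{N\le i<(T-1)N}\big(\psi_N(\hat\go_i)+\psi_N(\bar\go_i)\big)\Big).
\]
Then $\bbE[G_\bc^{-\theta/(1-\theta)}]\to e^{(T-2)\theta^2}$. Uniformly in the starting point, the number of letters of this sum that are used by $\Gamma_M$ is $(2(T-2)+o(1))N/\mu$ in probability. By~\eqref{eq:tilt}, $\bbE[G_\bc w(\Gamma_M)]$ is bounded and converges in probability to $e^{(T-2)[(1-\theta)^2-2(1-\theta)]}$. In the limit, the nine cells contribute to~\eqref{eq:deloc} at most
\[
9\exp\big(\theta\hh T-\theta(1-\theta)(T-2)\big),
\]
which is less than $1$ for large $T$.

For the other cells take $G_\bc=1$. Each probability $p_\bc=\max_{\bi\in\cC_\bzero}\bP_\bi(\btau_M\in\cC_\bc)$ tends to $0$. We claim that $p_\bc\le C|\bc|^{-2-\ga+\gep}$ for large $|\bc|$, uniformly in $N$. Since $\theta(2+\ga)>2$, this gives $\sum p_\bc^\theta\to0$ over these cells, by dominated convergence.

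To prove the claim, let $R=N|\bc|$ and fix an integer $j\ge2(2+\ga)$. Trajectories with a loop of length at least $R/(4j)$ contribute at most
\[
CMN^2L(R)R^{-2-\ga}\le C|\bc|^{-2-\ga+\gep},
\]
because $N^{1-\ga}L(N)\le C\mu$. The other trajectories travel a distance at least $R/2$. They must therefore make $j$ successive passages of length at least $R/(4j)$, each using at most $M$ loops shorter than $R$. By Markov's inequality, each passage has probability at most $CM\mu(R)/R\le C|\bc|^{-1/2}$. This proves the claim.

Hence $h_c(\gb)\ge\hh\mu/N$ for small $\gb$. We conclude by letting $\theta\downarrow\theta_\ga$ and $\hh\uparrow1-\theta_\ga=\ga/(2+\ga)$, and by recalling that $\mu/N\sim v_\gb/\mu$.

\subsection{The upper bounds}
If $\mathcal R$ is a renewal process on $\N$ and $\gl,f>0$, expanding $(1+(e^\gl-1))^{|\mathcal R\cap[1,n]|}$ shows that
\begin{equation}\label{eq:growth}
(e^\gl-1)\sum_{j\ge1}\bP(j\in\mathcal R)e^{-fj}<1\quad\Longrightarrow\quad\sup_ne^{-fn}\,\bE e^{\gl|\mathcal R\cap[1,n]|}<\infty .
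\end{equation}
We apply this to $I_1$ and $I_2$, for which $\bP(j\in\mathcal R)=u_1(j)^2$. We also apply it to $J$, for which $\bP(j\in\mathcal R)=\sum_iu(j,i)^2\le C/\Delta(j)$ by Lemma~\ref{lem:trans}.

Given $N$, condition all loops to have length at most $N$. By the law of large numbers and the pigeonhole principle, as $k\to\infty$ there are points $\bn=\bn(k)$ with
\begin{equation}\label{eq:nk}
\frac\bn k\to\frac{\mu(N)}{\bP(|\btau_1|\le N)}\bone,\qquad\liminf_{k}\frac1k\log\bP(\btau_k=\bn)\ge\log\bP(|\btau_1|\le N).
\end{equation}
The last quantity is $o(\mu(N)/N)$ as $N\to\infty$.

\subsubsection*{Theorem~\ref{th:one}}
Take $N=N_\gb$. Below, $o(1)$ refers to the limit $k\to\infty$ followed by $\gb\downarrow0$. Apply H\"older's inequality to $I_1,I_2,J$ with exponents $2+\gep$, $2+\gep$ and $(2+\gep)/\gep$. For $I_a$, condition~\eqref{eq:growth} holds with $f=(2+2\gep)/N$, because $\sum_ju_1(j)^2e^{-fj}\sim1/(f\mu^2)$ and $Nv_\gb\sim\mu^2$. For $J$ it holds with $f=\gep/N$, because the assumption $(r-1)\ga<r$ gives
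\[
\gb^2\sum_je^{-\gep j/N}/\Delta(j)=N^{1-\frac1{\ga\wedge2}-\frac1r+o(1)}\to0 .
\]
Hence $\log\cJ_\bn\le(2+o(1))k\mu/N$, and the same holds under the tilted laws.

Let $Z=Z^{(k)}_\bn$, and let $S$ be $N^{-1/2}$ times the sum of $\psi_N$ over the $n_1+n_2$ letters. By~\eqref{eq:tilt}, \eqref{eq:nk} and Lemma~\ref{lem:second},
\[
\log\bbE[Ze^{sS}]\ge(s^2+2s-o(1))\frac{k\mu}N,\qquad\log\bbE[Z^2e^{sS}]\le(s^2+4s+2+o(1))\frac{k\mu}N .
\]
With $\theta=\theta_\ga$, H\"older's inequality gives $\bbE[Ze^{(\theta-1)S}]^{2-\theta}\le\bbE[Z^\theta]\,\bbE[Z^2e^{(\theta-2)S}]^{1-\theta}$. Therefore
\[
\frac N{k\mu}\log\bbE Z^\theta\ge(2-\theta)(\theta^2-1)-(1-\theta)(\theta^2-2)-o(1)=-\theta(1-\theta)-o(1).
\]
By~\eqref{eq:hcub} we get $h_c(\gb)\le(1-\theta_\ga+o(1))\mu/N$, which completes the proof of Theorem~\ref{th:one}.

\subsubsection*{Theorem~\ref{th:two}}
Take $N=\lfloor c_0/\max(v_\gb,1/N'_\gb)\rfloor$ and $f=1/N$, and use H\"older's inequality with three exponents equal to $3$. The sums in~\eqref{eq:growth} are at most $N$ for $I_a$ and at most $CN/\Delta(N)$ for $J$. So the condition holds in all three cases if $c_0$ is small. Then \eqref{eq:hcJ} and~\eqref{eq:nk} give $h_c(\gb)\le C/N$.

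\subsection{The lower bound in Theorem~\ref{th:two}}
Section~\ref{sec:lowone} gives $h_c(\gb)\ge cv_\gb$. It remains to prove $h_c(\gb)\ge c/N'_\gb$ when $v_\gb\le1/N'_\gb$. For small $\gb$ this forces $r\ge2$, so that $\Psi=V-\bbE V$ has mean zero in each variable separately.

Let $n=\lceil TN'_\gb\rceil$, $D=\lceil\Delta(n)\rceil=o(n)$ and $M=\lceil5n/\mu(\infty)\rceil$. We apply Lemma~\ref{lem:deloc} with $\theta=\frac34$, $h=1/M$ and
\[
\cC_\bc=\{\bi:0\le i_1-c_1n<n,\ 0\le i_2-i_1-c_2D<D\}.
\]
We will choose $R$, $\gep$, $R'$ and $T$, in this order.

The walk $\btau^{(1)}-\btau^{(2)}$ is symmetric. Apply Doob's inequality to the loops shorter than $D$, and bound the others by their mean. This gives $\bE\max_{k\le M}|\btau_k^{(1)}-\btau_k^{(2)}|\le CD$. With $p_\bc$ defined as before, it follows that $\sum|\bc|p_\bc\le C$, because $\cC_\bc-\cC_\bzero$ is covered by four cells. By H\"older's inequality, $\sum_{|\bc|>R}p_\bc^{3/4}\le CR^{-1/4}$. If $|\bc|\le R$ and $c_1\le3$, then $p_\bc\to0$ by the law of large numbers. We take $G_\bc=1$ in these two cases.

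For the remaining cells, define
\[
\cB=\{\bi:2n\le i_1<3n,\ |i_2-i_1|\le R'D\},\qquad U=\sum_{\bi\in\cB}\Psi(\hat\go_{i_1},\bar\go_{i_2}).
\]
Let $G_\bc=\gep$ if $U>(\gep^{-3}|\cB|\Var V)^{1/2}$, and $G_\bc=1$ otherwise. The terms of $U$ are centered and uncorrelated, so $\bbE G_\bc^{-3}\le2$. For $R'$ large, with probability at least $1-\gep$ the chain $\Gamma=\Gamma_M$ has at least $cn$ points in $\cB$. Fix such a chain, and consider $U$ under $\bbP_\Gamma=w(\Gamma)\cdot\bbP$. Note that $Dv_\gb=O(\gb^2)$ for fixed $T$.

\emph{Mean.} A site of $\Gamma$ contributes $(1+o(1))\gb\Var V$. At any other site the two letters are independent, with densities $1$ or $1+a_\gb$, and the contribution is $O(v_\gb)$. Since $|\cB|v_\gb=o(\gb n)$, we get $\bbE_\Gamma U\ge c\gb n$.

\emph{Variance.} Under $\bbP_\Gamma$ the letters form independent units, each being a bound pair or a single letter. A site involves at most two units, and a unit is involved in $O(R'D)$ sites of $\cB$. There are $O(|\cB|)$ pairs of sites that share two units, or that share a unit and include a site of $\Gamma$. Each of them has covariance $O(1)$. The other dependent pairs share exactly one unit, and there are $O(|\cB|R'D)$ of them. Given this unit, each of the two terms has conditional mean $0$ or $\bbE[\Psi(x,\bar\go_1)a_\gb(\bar\go_1)]$, which is $O(\sqrt{v_\gb})$ in $L^2$. Their covariance is thus $O(v_\gb)$. Altogether $\Var_\Gamma U\le C|\cB|$.

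Finally, $(\gb n)^2/|\cB|\ge cT^{1-1/(\ga\wedge2)}/R'$ for small $\gb$. For $T$ large, Chebyshev's inequality gives $\bbP_\Gamma(G_\bc=1)\le\gep$. The left-hand side of~\eqref{eq:deloc} is then at most $CR^{-1/4}+CR^2\gep^{3/4}+o(1)$. This is less than $1$ for $R$ large and $\gep$ small, so $h_c(\gb)\ge1/M$.\qed

\appendix
\section{Estimates on bivariate renewal processes}\label{app}

For $F$ as in~\eqref{eq:phiF} and $A=A(N)$, set
\[
u_F(\bi,\bj)=\bE_\bi\Big[\exp\Big(\frac1A\sum_{\bl\in\btau\cap(\bi,\bj]}F(\bl/N)\Big);\,\bj\in\btau\Big].
\]

\begin{lemma}\label{lem:ren}
Let $\ga\in(0,1)$.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item We have $u\le C\bar u$ and $\gp\le C\bar\gp$. Moreover,
\[
\sum_{m(\bn)\le n}\bar u(\bn)\le CA(n),\qquad\sum_\bn K(\bn)\Big(1\wedge\frac{|\bn|}n\Big)\le\frac C{A(n)}.
\]
\item For large $N$, we have $u_F(\bi,\bi+\bn)\le Ce^{Cm(\bn)/N}\bar u(\bn)$. The constants depend on $F$ only through $\|F\|_\infty$.
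\item If $\bx_N\to\bx$ and $\by_N\to\by\succ\bx$, then $N^2A^{-1}u_F(\lfloor N\bx_N\rfloor,\lfloor N\by_N\rfloor)\to\gp_F(\bx,\by)$.
\item Identity~\eqref{eq:cross} holds with $\gp_F$ in place of $\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two sums follow from Karamata's theorem, using $\bar u(\bn)\le CA(|\bn|)/|\bn|^2$. By~\eqref{eq:renewal}, the first one also holds for $u$. Let $m=n_2\le n_1$ and $R=|\bn|$. The trajectories from $\bzero$ to $\bn$ that have a loop of length at least $R/10$ contribute at most $CK(\bn)(\sum_{j_2\le m}u(\bj))^2\le C\bar u(\bn)$.

By Markov's inequality, the probability of travelling a distance $R/10$ while the second coordinate increases by at most $m$ is bounded by
\[
\frac{10}R\sum_{j_2\le m}u(\bj)\sum_{d_2\le m}|\bd|K(\bd)\le\frac CR\,A(m)\,\frac m{A(m)}=C\frac mR .
\]
A trajectory with no loop of length at least $R/10$ makes two such passages, and is then still at distance at least $R/2$ from $\bn$. By the Markov property and~\eqref{eq:renewal}, these trajectories contribute at most $C(m/R)^2A(R)/R^2$. This is at most $C\bar u(\bn)$, since $A(R)/R\le CA(m)/m$. Passing to the limit gives $\gp\le C\bar\gp$.

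(ii) Write each weight as $1+(e^{F/A}-1)$ and expand. The term of order $k$ is a sum over $k$ intermediate points. The longest of the $k+1$ increments $\bd$ satisfies $u(\bd)\le C(k+1)^3\bar u(\bn)$, and the values of $m$ on the increments add up to at most $m(\bn)$. For any $\gl>0$, the term of order $k$ is therefore at most
\[
C(k+1)^4e^{\gl m(\bn)/N}\bar u(\bn)\Big(\frac{2\|F\|_\infty}A\sum_{\bd\succ\bzero}u(\bd)e^{-\gl m(\bd)/N}\Big)^k.
\]
By (i), the last sum is at most $C\gl^{-\ga}A$ for large $N$. Choosing $\gl$ large makes the series converge geometrically.

(iii) By the last bound, it suffices to treat each $k$ separately. By (i), the terms having an increment with $m(\bd)\le\gep N$ contribute $O(\gep^\ga)$ in the limit. The other terms form a Riemann sum, which converges by~\eqref{eq:renewal}.

(iv) Decomposing according to the first point that is $\succ N\bc$, we get
\[
u_F(\bi,\bn)=\sum_{\bj\not\succ N\bc,\ \bl\succ N\bc}u_F(\bi,\bj)K(\bl-\bj)e^{F(\bl/N)/A}u_F(\bl,\bn).
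\]
Take $\bi=\lfloor N\bx\rfloor$ and $\bn=\lfloor N\bt\rfloor$, and multiply by $N^2/A$. If $|\bl-\bj|\le\gep N$, both factors $u_F$ are $O(A/N^2)$, and each value $\bd$ of $\bl-\bj$ occurs at most $CN|\bd|$ times. These terms contribute at most $CAN^{-1}\sum_{|\bd|\le\gep N}|\bd|K(\bd)$, which is $O(\gep^{1-\ga})$ in the limit. For the other terms, $N^2AK$ is bounded and converges to $\kappa$. The two rescaled factors $u_F$ converge in $L^1$, by (i)--(iii).
\end{proof}

Much finer estimates than the next one can be found in~\cite{B19}. We include a short proof of the bound we need.

\begin{lemma}\label{lem:trans}
If $\ga\ge1$, then $u(\bn)\le C/\Delta(|\bn|)$.
\end{lemma}

\begin{proof}
Let $n=|\bn|$, and condition on the loop lengths $l_j=|\btau_j-\btau_{j-1}|$. By~\eqref{eq:K}, the first coordinates of the loops are then independent and uniform on $\{1,\dots,l_j-1\}$. Their partial sums are log-concave, so their atoms are at most $C(1+\text{variance})^{-1/2}$, see~\cite{BMM22}. Let $E$ be the event that $l_1+\dots+l_k=n$ for some $k$, and on this event let $\Sigma=\sum_{j\le k}(l_j-2)^2$. Then
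\[
u(\bn)\le C\,\bE[(1+\Sigma)^{-1/2};E].
\]

The function $\Lambda(y)=\bE[1\wedge(l_1/y)^2]/\mu(y)$ is regularly varying with index $-(\ga\wedge2)$, and $\Lambda(y)\le C/y$. For $y\ge y_0$ and a small constant $c$,
\[
\bE\big[e^{c\Lambda(y)l_1-(l_1-2)^2/y^2};\,l_1\le y+2\big]\le1-c'\bE[1\wedge(l_1/y)^2]+Cc\Lambda(y)\mu(y)\le1 .
\]
The product of these weights over successive loops is thus a supermartingale. This gives $\bP(E,\Sigma\le y^2)\le e^{1-c\Lambda(y)n}$. For $y=2^{-j}\Delta(n)\ge y_0$, Potter's bounds give $\Lambda(y)n\ge c2^{j/2}$. Summing over these dyadic values of $y$, and using $\bP(E,\Sigma\le4y_0^2)\le Ce^{-cn}$, proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AZ09} K.~S. Alexander and N. Zygouras, Quenched and annealed critical points in polymer pinning models, \emph{Comm. Math. Phys.} 291 (2009).
\bibitem{B19} Q. Berger, Strong renewal theorems and local large deviations for multivariate random walks and renewals, \emph{Electron. J. Probab.} 24 (2019).
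\bibitem{BCPSZ14} Q. Berger, F. Caravenna, J. Poisat, R. Sun and N. Zygouras, The critical curves of the random pinning and copolymer models at weak coupling, \emph{Comm. Math. Phys.} 326 (2014).
\bibitem{BGK20} Q. Berger, G. Giacomin and M. Khatib, Disorder and denaturation transition in the generalized Poland--Scheraga model, \emph{Ann. H. Lebesgue} 3 (2020), 299--339.
\bibitem{BLac18} Q. Berger and H. Lacoin, Pinning on a defect line: characterization of marginal disorder relevance and sharp asymptotics for the critical point shift, \emph{J. Inst. Math. Jussieu} 17 (2018); arXiv:1503.07315.
\bibitem{BL24} Q. Berger and A. Legrand, Scaling limit of the disordered generalized Poland--Scheraga model for DNA denaturation, \emph{Probab. Theory Related Fields} 190 (2024), 179--258; arXiv:2209.13480.
\bibitem{BGT87} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.
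\bibitem{BMM22} S.~G. Bobkov, A. Marsiglietti and J. Melbourne, Concentration functions and entropy bounds for discrete log-concave distributions, \emph{Combin. Probab. Comput.} 31 (2022).
\bibitem{BG04} T. Bodineau and G. Giacomin, On the localization transition of random copolymers near selective interfaces, \emph{J. Stat. Phys.} 117 (2004), 801--818.
\bibitem{BdH97} E. Bolthausen and F. den Hollander, Localization transition for a polymer near an interface, \emph{Ann. Probab.} 25 (1997).
\bibitem{Bor82} C. Borell, Positivity improving operators and hypercontractivity, \emph{Math. Z.} 180 (1982).
\bibitem{CG10} F. Caravenna and G. Giacomin, The weak coupling limit of disordered copolymer models, \emph{Ann. Probab.} 38 (2010).
\bibitem{CTT17} F. Caravenna, F.~L. Toninelli and N. Torri, Universality for the pinning model in the weak coupling regime, \emph{Ann. Probab.} 45 (2017).
\bibitem{DKZ94} A. Dembo, S. Karlin and O. Zeitouni, Critical phenomena for sequence matching with scoring, \emph{Ann. Probab.} 22 (1994).
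\bibitem{DGLT09} B. Derrida, G. Giacomin, H. Lacoin and F.~L. Toninelli, Fractional moment bounds and disorder relevance for pinning models, \emph{Comm. Math. Phys.} 287 (2009).
\bibitem{Don97} R.~A. Doney, One-sided local large deviation and renewal theorems in the case of infinite mean, \emph{Probab. Theory Related Fields} 107 (1997).
\bibitem{Eri70} K.~B. Erickson, Strong renewal theorems with infinite mean, \emph{Trans. Amer. Math. Soc.} 151 (1970).
\bibitem{GO04} T. Garel and H. Orland, Generalized Poland--Scheraga model for DNA hybridization, \emph{Biopolymers} 75 (2004).
\bibitem{GK17} G. Giacomin and M. Khatib, Generalized Poland--Scheraga denaturation model and two-dimensional renewal processes, \emph{Stochastic Process. Appl.} 127 (2017).
\bibitem{GT06} G. Giacomin and F.~L. Toninelli, Smoothing effect of quenched disorder on polymer depinning transitions, \emph{Comm. Math. Phys.} 266 (2006).
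\bibitem{Jan97} S. Janson, \emph{Gaussian Hilbert spaces}, Cambridge University Press, 1997.
\bibitem{Leg21} A. Legrand, Influence of disorder on DNA denaturation: the disordered generalized Poland--Scheraga model, \emph{Electron. J. Probab.} 26 (2021), no.~10.
\bibitem{Ton09} F.~L. Toninelli, Coarse graining, fractional moments and the critical slope of random copolymers, \emph{Electron. J. Probab.} 14 (2009).
\bibitem{Wil68} J.~A. Williamson, Random walks and Riesz kernels, \emph{Pacific J. Math.} 25 (1968).
\end{thebibliography}

\end{document}
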